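# The hypermultiplet two-point function of 6D, $\mathcal N=(1,1)$ SYM theory at three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 6D, $\mathcal N=(1,1)$ supersymmetric Yang–Mills theory, quantized in $\mathcal N=(1,0)$ harmonic superspace in the Feynman gauge, the corrections to the hypermultiplet two-point function are known to cancel at one and two loops. We calculate the three-loop correction off shell, for any simple gauge group and exactly in the regularization parameter. It does not cancel. It is a combination of three scalar integrals whose coefficients are polynomials in $|u_1^+u_2^+|^2$. We obtain all its poles and the local three-loop divergence, which is bilinear in the free equations of motion.

## 1 Introduction

The maximally supersymmetric gauge theory in six dimensions is non-renormalizable by power counting. Its amplitudes are nevertheless finite through two loops and first diverge at three [1,2]. Harmonic superspace [3,4] keeps half of the supersymmetry manifest and allows one to study the same question off shell.

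This program has been developed by Buchbinder, Ivanov, Merzlikin and Stepanyantz. They showed that the one-loop background effective action is finite in the Feynman gauge [5], though not in other gauges [6]. In [7] they proved that the two-loop correction to the hypermultiplet two-point function vanishes identically. Later they found $1/\varepsilon^2$ poles in the two-loop terms that contain the background gauge superfield [8,9]. The recent review [10] reports off-shell results at this order, and we know of none at three loops.

Here we carry the calculation of [7] to three loops and find that the cancellation stops. The exact result is eq. (22), and its divergences are given in eqs. (23) and (24). On the way we obtain the one-loop cubic vertex and the two-loop polarization operator of the quantum gauge superfield.

The calculation is made tractable by replacing the $D$-algebra with a Gaussian integral, whose exponent is a sum of areas of plane polygons. Direct Grassmann integration of supergraphs has been developed for 4D, $\mathcal N=1$ theories in [11]. Related Feynman rules with harmonic-dependent vertices appear in [12].

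## 2 $\mathcal N=(1,1)$ supergraphs in $\mathcal N=(1,0)$ harmonic superspace

We use the conventions of [5,7] and abbreviate $(ij)=(u_i^+u_j^+)$ and $\Pi_i=(D_i^+)^4$. A bar replaces $u^+$ by $u^-$, so that $(i\bar\imath)=1$. The action is

$$
S=\frac1{f_0^2}\sum_{n\ge2}\frac{(-i)^n}{n}\,{\rm tr}\!\int\! d^{14}z\,du_1\dots du_n\frac{V_1^{++}\cdots V_n^{++}}{(12)\cdots(n1)}-\int\! d\zeta^{(-4)}du\;\widetilde q^+\nabla^{++}q^+ ,\tag{1}
$$

with $q^+$ in the adjoint representation. Our graphs have no background gauge legs, so we set the background to zero. The Nielsen–Kallosh ghosts then decouple, and the Faddeev–Popov action is ${\rm tr}\int d\zeta^{(-4)}du\, b\,D^{++}(D^{++}c+i[v^{++},c])$.

After the Wick rotation, the Feynman-gauge propagators of $\mathcal A=-iv^{++}$ and of $q^+$ are

$$
\frac{2f_0^2}{k^2}\,\Pi_1\delta^8(\theta_1-\theta_2)\,\delta^{(2,-2)}(u_1,u_2),\qquad G(1,2)=\frac{\Pi_1\Pi_2\,\delta^8(\theta_1-\theta_2)}{k^2\,(12)^3}.\tag{2}
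$$

The vertices are $\widetilde q^+\mathcal Aq^+$ and ${\rm tr}(\mathcal A_1\cdots \mathcal A_n)/[nf_0^2(12)\cdots(n1)]$.

We regularize by dimensional reduction, so tadpoles vanish. As in [5,7], powers of $(ij)$ are cancelled between numerators and denominators. The harmonic integrals left to evaluate will have only simple poles and converge absolutely.

**Group factors.** All vertices can be written through structure constants. Up to three loops, any two-point graph built from $f^{ABC}$ reduces to a power of $C_2$ by removing bubbles and triangles. The only exception is the non-planar three-loop graph, whose group factor is zero.

The planar $SU(N)$ calculation therefore gives the exact answer for every simple group, with one factor

$$\lambda=f_0^2C_2$$

per loop. The planar rules are as follows.

- All gauge vertices are read with the same orientation.
- On one side of the open hypermultiplet line, this orientation is opposite to the order of the vertices along that line.
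- A matter vertex changes sign when its gauge leg is attached from the other side.

Mirror images then contribute equally.

A closed hypermultiplet loop has weight $2$, and each of the two orientations of a ghost loop has weight $-1$. With the $D^{++}$ from the vertex included, the ghost propagator is $(2\bar1)G(1,2)$; compare [13]. Now

$$
\int du\,\frac{(ua)}{(ub)}=(a\bar b),\tag{3}
$$

as one sees by expanding $a$ in $b,\bar b$ and averaging over rotations about $b$. We may thus give each ghost propagator an auxiliary harmonic $v_r$. The hypermultiplet and ghost loops, together called the *matter loop*, equal a hypermultiplet loop of unit weight times

$$
2-X-X^{-1},\qquad X=\prod_r\frac{(v_r\;r{+}1)}{(v_r\;r)} .\tag{4}
$$

**Grassmann integration.** In momentum space

$$
\Pi\,\delta^8(\theta-\theta')=\delta^4(\theta^+-\theta'^+)\,e^{k\cdot\theta\wedge\theta'},\qquad (\theta\wedge\theta')^M\propto\theta^{ai}(\gamma^M)_{ab}\theta'^{\,b}_i .\tag{5}
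$$

For each spinor index, regard $\theta^i$ as a point of a plane. By (5), a gauge propagator with harmonic $u_i$ confines its ends to the straight line $\theta^+=\theta^+_i$, which we call line $i$. A gauge vertex is a point through which all its lines pass.

A matter propagator is the convolution of two kernels (5), so it is represented by the intersection of two lines $i$ and $j$. Integration over this point gives $(ij)^4$. The propagator therefore has the weight $(ij)/k^2$.

Write every momentum as a difference $x_{fg}=x_f-x_g$ of variables attached to the faces of the planar graph. The exponents in (5) add up to a sum in which $x_f$ multiplies twice the oriented area of the polygon $f$. For the triangle formed by lines $i,j,k$, this doubled area is, up to an irrelevant universal sign,

$$
\frac{\big[\theta_i^+(jk)+\theta_j^+(ki)+\theta_k^+(ij)\big]^2}{(ij)(jk)(ki)} .\tag{6}
$$

Supertranslations are fixed either by placing a gauge vertex at the origin, or by setting $\theta_i^+=\theta_j^+=0$ at the cost of a factor $(ij)^{-4}$. Solving the $\delta$-functions gives the fourth power of a Jacobian. In our graphs at most one variable $\eta^a$ survives. If it does, the areas have the form $A_f\,\eta\eta$ with $\sum_fA_f=0$, and the $\eta$ integral gives

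$$
\mathsf N^2=-\sum_{f<g}A_fA_g\,x_{fg}^2,\qquad \mathsf N=\sum_fA_fx_f .\tag{7}
$$

To fix the normalization, note that (7) gives $\Pi_1\Pi_2\Pi_3\delta^8|=k^2(12)^2(23)^2(31)^2$. Acting with $\frac12(D_2^{--})^2$ at $u_2=u_1$, we recover the standard identities $\frac12\Pi(D^{--})^2\Pi=k^2\Pi$ and $\Pi_1\Pi_3\delta^8|=(13)^4$.

Supersymmetry and analyticity force a two-point kernel to have the form $W\,\Pi_1\Pi_2\delta^8$. We find $W$ by setting $\theta_1^+=\theta_2^+=0$. This closes the graph at the intersection of lines 1 and 2, with the external momentum $p$ flowing through that point. For the hypermultiplet we put $P=(12)W$, so that the $L$-loop term of the effective action is

$$
\Gamma^{(L)}=\lambda^L\!\int\!\frac{d^Dp}{(2\pi)^D}\,d^8\theta\,\frac{du_1du_2}{(12)}\;P^{(L)}\;\widetilde q^{+A}(p,\theta,u_1)\,q^{+A}(-p,\theta,u_2).\tag{8}
$$

The rotation-invariant distance between the two harmonics is

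$$s=(12)(\bar1\bar2)=|(12)|^2=1-(1\bar2)(2\bar1).$$

We often use the chart in which a chosen harmonic $*$ is at infinity, so that $(i*)=1$ and $(ij)=z_j-z_i$. Harmonic averages in this chart obey

$$
\langle z\rangle=0,\qquad\Big\langle\frac1{z-y}\Big\rangle=-\frac{\bar y}{1+|y|^2}.\tag{9}
$$

**Lower orders.** These rules reproduce the known results.

- The one-loop hypermultiplet and ghost self-energies contain $(12)\delta(u_1,u_2)$ and vanish.
- In the one-loop polarization operator, the gauge loop gives $-(\alpha\beta)^2/[(1\alpha)(1\beta)(2\alpha)(2\beta)]=(2-X-X^{-1})/(12)^2$. The matter loop cancels it.
- At two loops, the crossed graph gives $P=-2K$ and the graph with a cubic gauge vertex gives $P=2K$. Here $K$ is the scalar two-loop kite integral. These are graphs (4) and (2) of [7], and $P^{(2)}=0$.

## 3 Subgraphs with quantum gauge legs

### 3.1 The one-loop cubic vertex

Let the external lines be $1,2,3$. Let $\alpha,\beta,\gamma$ be the internal lines opposite to them, and let $c$ be the inner face. Close the graph at the pairwise intersections of the external lines. This creates a face $S$ bounded by the lines $1,2,3$, and three faces labelled $n=1,2,3$, of which face 1 is bounded by $\alpha,2,3$. Define

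$$
U=(1\gamma)(2\alpha)(3\beta),\qquad U'=(1\beta)(2\gamma)(3\alpha),\qquad \sigma=(12)(23)(31).
$$

Take the sides of the gauge triangle to be $\eta(\alpha\beta)u^+_\gamma$ and its cyclic images. The Jacobian is then 1, and (6) gives

$$
A_c=(\alpha\beta)(\beta\gamma)(\gamma\alpha),\quad A_1=-\frac{(\beta\gamma)^2(\alpha2)(\alpha3)}{(23)}\ \ \text{(and cyclic)},\quad A_S=-\frac{(U-U')^2}{\sigma}.\tag{10}
$$

Written over the three propagators of the triangle, the contributions are:

- the gauge triangle, $\mathsf N^2/(A_cUU')$;
- the three bubbles with a quartic vertex, $\sum_nA_nx_{cn}^2/(UU')$;
- the matter triangle, which by (4) is $(2-U/U'-U'/U)\,x_{cS}^2/\sigma=A_Sx_{cS}^2/(UU')$.

By (7), all terms containing $x_c$ cancel before any harmonic integration. The coefficient of $x_{12}^2$ depends on $\alpha$ and $\beta$ only through $(\beta\gamma)(\gamma\alpha)/(\alpha\beta)$. This is odd under $\alpha\leftrightarrow\beta$ and integrates to zero, and the same holds for its cyclic images. The vertex is therefore the scalar triangle times

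$$
-\sum_{n=1}^3F_n\,x_{Sn}^2,\qquad F_n=\Big\langle\frac{A_SA_n}{A_cUU'}\Big\rangle_{\alpha\beta\gamma}.\tag{11}
$$

To evaluate $F_1$, put $u_1$ at infinity and write $\alpha$ for $z_\alpha$, and so on. Then

$$
(23)^2F_1=\big\langle(\gamma-\beta)(Y+Y^{-1}-2)\big\rangle,\qquad Y=\frac{(\alpha-\gamma)(\beta-z_3)}{(\alpha-\beta)(\gamma-z_2)} .
$$

The last term averages to zero. Symmetrizing the first in $\alpha\leftrightarrow\beta$ gives $\frac12(\alpha-\gamma)(\beta-\gamma)/(\gamma-z_2)$. By (9), its average is $\frac12\psi(z_2)$, where $\psi(z)=z/(1+|z|^2)$. The second term similarly gives $-\frac12\psi(z_3)$. Hence

$$
F_1=\frac{\psi(z_2)-\psi(z_3)}{2(23)^2}=\frac{(\bar12)(\bar1\bar2)-(\bar13)(\bar1\bar3)}{2(23)^2}.\tag{12}
$$

We shall need two integrals of this function:

$$
\int du_1\,\sigma F_1=\frac16,\qquad \int du_2\,\sigma F_1=\frac{s_{13}(2-s_{13})}{4},\qquad s_{13}=|(13)|^2.\tag{13}
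$$

The first follows from $\int du\,(ua)(ub)(\bar uc)(\bar ud)=\frac16[(ac)(bd)+(ad)(bc)]$. For the second, use $\sigma F_1=\frac12[\psi(z_2)-\psi(z_3)]/(z_2-z_3)$. The angular average of $z_2/(z_2-z_3)$ is 1 for $|z_2|>|z_3|$ and 0 otherwise, and $(1+|z_2|^2)^{-1}$ is uniformly distributed on $[0,1]$. The two terms thus give $\frac14s_{13}^2$ and $\frac12s_{13}(1-s_{13})$.

The scalar triangle diverges in six dimensions. The one-loop finiteness found in [5] therefore does not extend to vertices with quantum gauge legs.

### 3.2 The two-loop polarization operator

Graphs containing a one-loop self-energy vanish. So does the sunrise with two quartic vertices, because its three $\delta^4$-functions are linearly dependent. Apart from scaleless graphs, there remain:

- the kite with four cubic gauge vertices;
- the five graphs obtained by contracting one of its lines;
- the kites with a matter loop on the left triangle, the right triangle, or the perimeter.

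Call the inner faces $l,r$ and the outer ones $T,B$. Over the kite denominator, every numerator is linear in the six $x_{fg}^2$. The graphs whose numerators involve $x_l$ together form the vertex of Section 3.1, attached to the right cubic vertex. There we saw that the inner face cancels. The same holds for $x_r$. Only $x_{TB}^2=p^2$ survives.

Put the harmonic of the central line at infinity. Let $\alpha,\beta$ be the upper and lower left lines, and $\gamma,\delta$ the upper and lower right lines. Set

$$
\begin{gathered}
a=\alpha-z_1,\quad b=\beta-z_1,\quad g=\gamma-z_2,\quad d=\delta-z_2,\quad\tau=z_2-z_1,\\
m=a-b,\quad n=g-d,\quad e=a-g-\tau,\quad e'=b-d-\tau,\quad\Delta=bg-ad .
\end{gathered}
$$

The four gauge vertices lie at $(0,0)$, $\eta(0,1)$, $\eta(1,\alpha)/m$ and $\eta(1,\gamma)/n$. Their factors multiply to $1/(abgd\,mn\,ee')$. With the Jacobian $m^4n^4$ absorbed into the areas,

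$$
A_T=an^2-gm^2-\Delta^2/\tau,\qquad A_B=-bn^2+dm^2+\Delta^2/\tau .
$$

For the left matter triangle we use Section 3.1 with the lines $1,\gamma,\delta$. The right vertex supplies $-n^3/(gd)$. Line 2 divides the triangle $S$ into two parts, so that

$$x_S=(1-\rho)x_T+\rho x_B,\qquad \rho=-\frac{d(g+\tau)}{n\tau}.$$

Thus $x_{lS}^2$ contains the term $-\rho(1-\rho)p^2$. The right triangle is the mirror image of the left one. The perimeter loop gives $p^2/\tau^2$ times (4), with $X=bg/(ad)$.

The coefficient of $p^2$ in $(12)^2W$ is the sum of these four contributions:

$$
-\frac{\tau^2A_TA_B}{abgd\,mn\,ee'}+\frac{(\Delta-\tau m)^2}{ab\,ee'}+\frac{(\Delta-\tau n)^2}{gd\,ee'}-\frac{\Delta^2}{abgd}
=\frac{m(\Delta-\tau m)^2}{n\,ab\,ee'}+\frac{n(\Delta-\tau n)^2}{m\,gd\,ee'} .\tag{14}
$$

To verify (14), clear denominators and compare powers of $\tau$, using $\Delta=an-gm=bn-dm$ and $\Delta^2+mn(ad+bg)=gd\,m^2+ab\,n^2$.

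The first term on the right is independent of $u_2$. It is exactly the integrand of $\sigma F_1$ for the lines $1,\gamma,\delta$. Its average is a rotation-invariant function of $u_1$ alone, hence a constant, and by (13) this constant is $1/6$. The second term is its mirror image. Therefore

$$
W^{(2)}_{\rm gauge}=\frac{\lambda^2}{3}\,\frac{p^2K(p)}{(12)^2}.\tag{15}
$$

The harmonic dependence $1/(12)^2$ is that of the classical action, so the polarization operator is transverse. We did not impose this, and it checks the relative weights of the gauge, ghost and hypermultiplet graphs. Equation (15) refers to the quantum superfield and is a different quantity from the background function studied in [8].

## 4 Three-loop two-point Green function of the hypermultiplet

Let $a,b,c$ be the inner faces and $E,S$ the outer ones, with $x_{ES}^2=p^2$. The Mercedes and ladder denominators are

$$
\mathcal M=x_{aE}^2x_{aS}^2x_{bE}^2x_{bS}^2x_{ab}^2x_{ac}^2x_{bc}^2x_{cE}^2,\qquad\mathcal L=\mathcal M\,x_{cS}^2/x_{ab}^2 .
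$$

With the Euclidean measure $d^Dx/(2\pi)^D$ for each inner face, define

$$
J_1=\!\int\!\frac{x_{aE}^2}{\mathcal M},\quad J_2=\!\int\!\frac{x_{aS}^2}{\mathcal M},\quad J_3=\!\int\!\frac{p^2}{\mathcal M},\quad J_4=\!\int\!\frac{x_{ab}^2}{\mathcal M},\quad J_5=\!\int\!\frac{p^2}{\mathcal L}.\tag{16}
$$

Cancelling $x_{cE}^2$ or $x_{cS}^2$ in the ladder also gives $J_4$.

We classify graphs by what is attached to the open hypermultiplet line. Insertions of the one-loop polarization operator, and of the one- and two-loop hypermultiplet self-energies, sum to zero. Five classes remain. In the first two, a graph is specified by the sequence of gauge lines met along the hypermultiplet line. Every graph can be placed on either side of that line, which gives a factor 2.

**(1) Three gauge propagators.** There are four connected chord diagrams, of which $1w21w2$ is non-planar. The others are $1w12w2$, $1w2w12$, and the reverse of the latter.

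In each of them the weights multiply to $(12)(1w)^2(w2)^2$. Formula (6) then shows that the numerator in $P$ is the squared momentum of one chord. This is chord $w$ in the first diagram and chord 2 in the second. Thus

$$
P_{(1)}=2J_4+4J_1 .\tag{17}
$$

**(2) A cubic gauge vertex and a chord crossing it.** Let the vertex have lines $i,j,k$, in this order, and let the chord be $w$. Place the vertex at the origin. Let $q_r$ be the momentum entering line $w$ at its intersection with line $r$. Then

$$
\mathsf N^2=q_i^2\,t_{ij}t_{ik}+q_j^2\,t_{ji}t_{jk}+q_k^2\,t_{ki}t_{kj},\qquad t_{ij}=\frac{(ij)}{(wi)(jw)} .
$$

We multiply this by $(12)$, by the four hypermultiplet weights, and by $1/[(kj)(ji)(ik)]$. The table gives the coefficients, with the first and last lines renamed 1 and 2. Here $h_n$ is the momentum of the $n$-th hypermultiplet propagator, and $\ell_r$ is that of gauge line $r$.

| sequence | $q_i^2,\ q_j^2,\ q_k^2$ | coefficients | integrals |
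|---|---|---|---|
| $wiwjk$ | $\ell_i^2,\ h_3^2,\ p^2$ | $-1,\ \ \frac{(1i)(j2)}{(1j)(i2)},\ \ \frac{(1i)(j2)}{(12)(ji)}$ | $J_4,\ J_4,\ J_5$ |
| $wijwk$ | $h_1^2,\ h_3^2,\ \ell_k^2$ | $\frac{(12)(ij)}{(1i)(2j)},\ \ \frac{(12)(ij)}{(1j)(i2)},\ \ -1$ | $J_1,\ J_4,\ J_1$ |
| $iwjwk$ | $h_1^2,\ \ell_j^2,\ h_4^2$ | $\frac{(12)(wj)}{(1w)(2j)},\ \ -1,\ \ \frac{(12)(wj)}{(1j)(w2)}$ | $J_1,\ J_4,\ J_1$ |

The last coefficient in the first row becomes $\frac12$ when symmetrized in $i\leftrightarrow j$. All the others follow from (3). The three rows average to $(-1,\,1-s,\,\frac12)$, $(s,\,s,\,-1)$ and $(s,\,-1,\,s)$. The first two rows also occur reversed, so

$$
P_{(2)}=4\big[-sJ_4+\tfrac12J_5\big]+4\big[(s-1)J_1+sJ_4\big]+2\big[2sJ_1-J_4\big].\tag{18}
$$

**(3) A tree with four gauge legs $1,j,k,2$.** The quartic vertex gives $-J_4$. In the two exchange graphs, let $w$ be the internal line and place its ends at $0$ and $\eta u_w^+$.

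In the channel $(1j|k2)$, put $\mu=(wj)(wk)/(jk)$ and $\nu=(w1)(w2)/(12)$. Then $\mathsf N=\mu x_{cS}-\nu x_{ES}$, and the numerator over $\mathcal L$ is

$$
\frac{\mathsf N^2}{\mu\nu}=\Big(\frac\mu\nu-1\Big)x_{cS}^2+\Big(\frac\nu\mu-1\Big)p^2+x_{cE}^2 .
$$

Both ratios are odd under $j\leftrightarrow k$, so this graph gives $-J_5$.

In the channel $(jk|21)$, put $\mu=(w1)(wj)/(1j)$ and $\nu=(wk)(w2)/(k2)$. Then $\mathsf N=\mu x_{aE}+\nu x_{bE}$, and the numerator over $\mathcal M$ is

$$
-\frac{\mathsf N^2}{\mu\nu}=x_{ab}^2-\Big(\frac\mu\nu+1\Big)x_{aE}^2-\Big(\frac\nu\mu+1\Big)x_{bE}^2 .
$$

With $u_2$ at infinity, symmetrization in $w\leftrightarrow k$ turns $\mu/\nu$ into $\frac12-\frac12(z_w+z_k-2z_1)/(z_j-z_1)$. By (9), its average is $s-\frac12$. Reflection gives the same value for $\nu/\mu$. Hence

$$
P_{(3)}=2\big[-J_4-J_5+J_4-(2s+1)J_1\big].\tag{19}
$$

**(4) The one-loop cubic vertex.** Its lines are read in the order $2,j,1$. The factor $(12)$ and the two hypermultiplet weights multiply to $\sigma$. In (11), the term belonging to the middle line contains $p^2$, and the other two contain $x_{aS}^2$ and $x_{bS}^2$. Integrating over $u_j$ with (13), we find

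$$
P_{(4)}=2\Big[-\frac16J_3-\frac{s(2-s)}2J_2\Big].\tag{20}
$$

**(5) The two-loop polarization operator.** Inserting (15) into the one-loop graph gives

$$
P_{(5)}=\tfrac23J_2 .\tag{21}
$$

In the sum of (17)–(21), the integrals $J_4$ and $J_5$ cancel. The three-loop two-point function is given by (8) with

$$
\boxed{\;P^{(3)}=(4s-2)\,J_1+\Big(s^2-2s+\frac23\Big)J_2-\frac13J_3\;}\tag{22}
$$

This expression is exact in $D$. It is not zero, since the coefficient of $s^2$ is the non-vanishing integral $J_2$.

**Divergences.** Set $D=6-2\varepsilon$ and $n_\varepsilon=\Gamma(1+\varepsilon)\Gamma^2(1-\varepsilon)/\Gamma(1-2\varepsilon)$. The integrals evaluated in the Appendix give

$$
P^{(3)}=\frac{n_\varepsilon^3\,(p^2)^{2-3\varepsilon}}{(4\pi)^{3D/2}}\left[\frac1{216\varepsilon^3}+\frac{20-s^2}{432\varepsilon^2}+\frac{727-24s-80s^2}{2592\varepsilon}+O(1)\right].\tag{23}
$$

Unlike at two loops, subdivergences now contribute. We remove them by minimal subtraction. This operation commutes with cancelling a propagator against its numerator [14], so it may be applied directly to $J_1$, $J_2$ and $J_3$. The remaining local divergence is

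$$
P^{(3)}_{\rm div}=\frac{(p^2)^2}{(4\pi)^9}\left[\frac1{216\varepsilon^3}+\frac{s^2-6s-4}{864\varepsilon^2}-\frac{35s^2-90s+24}{10368\,\varepsilon}\right].\tag{24}
$$

A genuine three-loop counterterm is therefore required.

This counterterm vanishes on the free mass shell. Indeed,

$$D_1^{++}D_2^{++}\big[(\bar1\bar2)s^n\big]=(n+1)(12)\big[(n+1)s^n-ns^{n-1}\big],$$

so (22) is equivalent to

$$
(12)P^{(3)}=D_1^{++}D_2^{++}\big[(\bar1\bar2)Q\big],\qquad Q=sJ_1+\frac{s(s-3)}9J_2-\frac13J_3 .
$$

The operator $\Pi_1\Pi_2$ is divisible by $(12)^2$ (see eq. (4.2) of [9] at zero background). The quotient $\mathcal E_{12}=\Pi_1\Pi_2\delta^8/(12)^2$ is polynomial in $p$ and is annihilated by $D^{++}_{1,2}$. Integration by parts gives

$$
\Gamma^{(3)}=\lambda^3\!\int\!\frac{d^Dp}{(2\pi)^D}\,d^4\theta_1^+du_1\,d^4\theta_2^+du_2\;\big(D^{++}\widetilde q^+\big)_1\,\mathcal E_{12}\,(\bar1\bar2)\,Q\,\big(D^{++}q^+\big)_2 .\tag{25}
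$$

The divergence (24) can thus be absorbed into a redefinition of $q^+$ that is local in space-time and non-local in harmonics.

## Summary

We have calculated the complete three-loop two-point function of the hypermultiplet in 6D, $\mathcal N=(1,1)$ SYM theory in the Feynman gauge. It is non-zero and has a triple pole. The cancellation found in [7] therefore holds through two loops and no further.

The divergence is bilinear in the free equations of motion, so it is distinct from the known three-loop divergence of the four-point amplitude. We have also found that the cubic vertex of the quantum gauge superfield diverges at one loop, and that its two-loop polarization operator is non-zero. These off-shell quantities depend on the gauge. We have not treated other gauges, other matter representations, or the four-point function.

## Appendix: Momentum integrals

We set $p^2=1$ and omit a factor $n_\varepsilon/(4\pi)^{D/2}$ per loop. The one-loop integral with indices $a,b$ is

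$$
G(a,b)=\frac1{n_\varepsilon}\,\frac{\Gamma(\frac D2-a)\,\Gamma(\frac D2-b)\,\Gamma(a+b-\frac D2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(D-a-b)} .
$$

For the indices used below, it is a rational function of $\varepsilon$ times $1+O(\varepsilon^3)$.

Let $K(\nu)$ be the kite with index $\nu$ on an outer line, so that $K=K(1)$. Let $K_c(\nu)$ be the kite with index $\nu$ on the central line, and let $Z=\int x_{aE}^2/(x_{ac}^2\mathcal M)$.

We integrate by parts [15]. For $J_3$ we use $\partial_c\cdot x_{cE}$. For $J_1$, $Z$ and $K(\nu)$ we use $\partial_a\cdot x_{ab}$, where in $K(\nu)$ the face $a$ borders the line of index $\nu$. The integral $J_2$ factorizes directly. This gives

$$
\begin{aligned}
(3-2\varepsilon-\nu)K(\nu)&=G(1,1)\big[\nu G(\nu+1,1)-\nu G(\nu+1,\varepsilon)+G(\nu,2)-G(\nu-1+\varepsilon,2)\big],\\
(2-2\varepsilon)J_1&=G(2,1)K(\varepsilon)-K\,G(2\varepsilon-1,2),\\
J_2&=K\,G(2\varepsilon,1),\\
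(1-\varepsilon)J_3&=G(2,1)K_c(1+\varepsilon)-Z,\\
(1-2\varepsilon)Z&=G(2,2)K(1+\varepsilon)-K(2)\,G(2\varepsilon,2).
\end{aligned}
$$

To the orders needed,

$$
\begin{gathered}
K=-\frac{1+6\varepsilon+\frac{47}2\varepsilon^2}{12\varepsilon^2},\qquad K(\varepsilon)=\frac{1+\frac{47}6\varepsilon}{108\varepsilon},\qquad K(1+\varepsilon)=-\frac{1+\frac{47}6\varepsilon}{24\varepsilon^2},\\
K(2)=\frac{1+\frac92\varepsilon}{8\varepsilon^2},\qquad Z=-\frac{1+\frac{65}6\varepsilon}{72\varepsilon^2}.
\end{gathered}
$$

To obtain $K_c$, consider

$$
\Phi(\nu)=\int\frac{(x_{aE}^{-2}-x_{aS}^{-2})^2\,(x_{bE}^{-2}-x_{bS}^{-2})^2}{(x_{ab}^2)^\nu}=4K_c(\nu)-2G(2,\nu)\big[4G(\nu+\varepsilon,1)-G(\nu-1+\varepsilon,2)\big].
$$

This integral converges at $D=6$, $\nu=1$, so $\Phi(1+\varepsilon)=\Phi(1)+O(\varepsilon)$. Since $K_c(1)=K$, we have $\Phi(1)=\frac23+O(\varepsilon)$, and hence

$$
K_c(1+\varepsilon)=-\frac{1+\frac{47}6\varepsilon+\frac{1393}{36}\varepsilon^2}{36\varepsilon^2}+O(\varepsilon).
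$$

Up to finite terms, the three-loop integrals are

$$
J_1=-\frac1{864\varepsilon^2}-\frac{23}{1296\varepsilon},\qquad J_2=-\frac1{432\varepsilon^2}-\frac5{162\varepsilon},\qquad J_3=-\frac1{72\varepsilon^3}-\frac{59}{432\varepsilon^2}-\frac{2065}{2592\varepsilon}.
$$

Substituting them into (22) gives (23).

The subtractions that are not scaleless involve three subgraphs.

1. The triangle has the pole $1/(2\varepsilon)$.
2. The two-loop vertex subgraph of $J_3$ has the pole part of $K(2)-G(2,1)/(2\varepsilon)$, which is $\delta=-1/(8\varepsilon^2)+1/(16\varepsilon)$.
3. The subgraph $(a,c)$ of $J_1$ has a pole part of the form $\kappa_1(x_{bE}^2+x_{bS}^2)+\kappa_2p^2$. Setting $x_S=x_E$ gives $2\kappa_1=1/(12\varepsilon^2)-1/(18\varepsilon)$, the pole part of $K-G(1,1)/\varepsilon$. Setting $x_b=x_S$ gives $\kappa_1+\kappa_2=1/(24\varepsilon^2)-7/(144\varepsilon)$, the pole part of $G(2,1)G(1+\varepsilon,1)-G(1,1)/(2\varepsilon)$. Thus $\kappa_2=-1/(48\varepsilon)$.

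The subtracted pole parts are

$$
\begin{aligned}
J_1-\tfrac1\varepsilon G(1,1)G(\varepsilon,1)-\kappa_2G(1,1)&\;\to\;-\frac1{864\varepsilon^2}+\frac5{10368\varepsilon},\\
J_2-\tfrac1\varepsilon G(1,1)G(\varepsilon,1)&\;\to\;\frac1{864\varepsilon^2}-\frac{35}{10368\varepsilon},\\
J_3-\tfrac1{2\varepsilon}K-2\delta\,G(1,1)&\;\to\;-\frac1{72\varepsilon^3}+\frac5{216\varepsilon^2}-\frac7{2592\varepsilon}.
\end{aligned}
$$

Substituting them into (22) gives (24).

There are two checks. When the momentum dependence is restored, the poles multiplying $\ln p^2$ cancel in each line. Also, three times the magnitude of the last simple pole is $7/864$, which is the coefficient $c_{(3D)}$ of the Mercedes graph in six-dimensional $\phi^3$ theory [16].
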